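\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Fbar}{\overline{\mathbf{F}}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nonCM}{\text{\rm non-CM}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\per}{per}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
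\newtheorem{defn}[Theorem]{Definition}
\newtheorem{rmk}[Theorem]{Remark}

\begin{document}
\title{Semistable models for Lubin-Tate curves by a genus count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weinstein determined the curves which occur in the semistable reduction of a Lubin-Tate curve of arbitrary level, in odd residue characteristic. His proof uses a perfectoid description of the tower, non-abelian Lubin-Tate theory, and the theory of types. We give a short local proof which uses none of these. The Lubin-Tate curve is a smoothing of a plane curve singularity with smooth branches, and this bounds its genus from above. One equation, $Q(x)-Q(y)=Q(x_0)$, then produces enough Berkovich points of positive genus to attain the bound.
\end{abstract}

\tableofcontents

\section{Introduction: Weinstein's theorem}

Fix a non-archimedean local field $K$, of either characteristic, and a uniformizer $\pi$. We assume throughout that the cardinality $q$ of the residue field is odd. Write $K_0=\hat K^{\mathrm{nr}}$, and let $\C$ be the completion of an algebraic closure of $K_0$. Let $G_0$ be the formal $\OO_K$-module of dimension 1 and height 2 over $\Fbar$. Its deformations with Drinfeld level $\pi^m$ structure are classified by a formal scheme $\MM_m=\coprod_{j\in\Z}\MM_m^{(j)}$ over $\OO_{K_0}$, where $j$ is the height of the rigidifying quasi-isogeny. For $K=\mathbf{Q}_p$, each $\MM_m^{(j)}$ is the completion of the modular curve $X(Np^m)$ at a supersingular point.

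Semistable models of modular curves were first found one level at a time: by Deligne and Rapoport \cite{DR} for $X_0(Np)$, Edixhoven \cite{Ed} for $X_0(Np^2)$, Bouw and Wewers \cite{BoW} for $X(p)$, Coleman and McMurdy \cite{CM} for $X_0(p^3)$, and Tsushima \cite{Ts1} for $X_0(p^4)$. Imai and Tsushima \cite{IT} treated Lubin-Tate curves of level three. The general case is due to Weinstein \cite{We}, and his is the only proof we know of. Tsushima \cite{Ts2} later computed affinoids like Weinstein's at finite level in equal characteristic, without determining the whole reduction.

Our purpose is to reprove Weinstein's main theorem.

\begin{Theorem}[Weinstein]\label{main}
For every $m\geq1$, $\MM_m$ has a semistable model over the ring of integers of some finite extension $L_m/K_0$. Each irreducible component of its special fiber admits a purely inseparable morphism to (indeed, is isomorphic to) one of these smooth projective curves:
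\begin{enumerate}
\item the line $\PP^1$,
\item the completion of $xy^q-x^qy=1$,
\item the completion of $y^q+y=x^{q+1}$,
\item the completion of $y^q-y=x^2$.
\end{enumerate}
\end{Theorem}

\begin{rmk}
As in \cite{We}, a semistable model is a formal scheme with the same generic fiber whose special fiber is a nodal curve, locally of finite type. Ours is obtained by completing semistable projective curves along unions of components of their special fibers. We determine the residue curve at every point of the generic fiber, so the list is valid for any other semistable model too.
\end{rmk}

We also reprove his refinement for the whole tower. A \emph{CM point} is one whose formal module has endomorphisms by an order in a quadratic extension of $K$.

\begin{Theorem}[Weinstein]\label{tower}
The complements of the CM points in the generic fibers of the $\MM_m$ over $\C$ have semistable models $\hat\MM_m^{\nonCM}$ which form a tower with finite transition maps. Let $\cdots\to C_{m+1}\to C_m\to\cdots$ be a compatible sequence of irreducible components of the special fibers, not all of genus 0. Then $C_{m+1}\to C_m$ is purely inseparable for large $m$, and $\varprojlim C_m$ is the perfection of a curve in the list of Thm.~\ref{main}.
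\end{Theorem}

\subsection{Comparison with the original proof}

Both proofs follow the strategy of Coleman and McMurdy: exhibit some components, and show that they leave no room for others. In \cite{We} the second step is cohomological. The Deligne-Carayol theorem, proved by global methods, decomposes $H^1$ of the tower. Types and an explicit Jacquet-Langlands correspondence then locate every supercuspidal representation in the cohomology of some affinoid. This requires the action of $\GL_2(K)\times D^\times$ on each affinoid, where $D/K$ is the quaternion division algebra. The affinoids themselves come from a structure theorem at infinite level, which rests on exterior powers of $\pi$-divisible modules.

Here the second step is an equality of two integers. One is read off from intersection numbers in the special fiber of $\MM_m$, and the other is a geometric series. Because of this, the first step has much less to deliver. In place of an affinoid we need a single point, with values in a large field. In place of a group action we need only that a congruence subgroup does not change leading terms.

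\subsection{Outline of the paper}

In \S\ref{genus} we bound the genus of the Lubin-Tate curve. In \S\ref{infinite} we show how to write down field-valued points of the tower. In \S\ref{special} we construct ``special points'' near the CM points, and show that their residue curves dominate the curves of Thm.~\ref{main}. In \S\ref{models} we count them and deduce both theorems.

\subsection{Sources}

No result of \cite{We} is assumed, but \S\ref{special} owes its starting point to that paper. Our special points are the generic points of Weinstein's affinoids, the coordinates $x,y$ are his, and Prop.~\ref{equation} is a uniform version of his case-by-case determinant calculation.

The material of \S\ref{infinite} is known, and we include the short proofs. The series $\LL$ comes from Fargues and Fontaine \cite[Ch.~4]{FF}, the explicit determinant from Boyarchenko and Weinstein \cite[\S2]{BW}, and the period map from Gross and Hopkins \cite{GH}. Prop.~\ref{points} is a weak, pointwise form of the descriptions of the tower in \cite{We} and \cite{SW}. The argument of \S\ref{genus} is a local version of the analysis of crossings in Katz and Mazur \cite[Ch.~13]{KM}, combined with a standard formula for the genus of a formal fiber \cite[Rmk.~6.2.5]{CTT}.

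What we quote is the following: the facts about $\MM_m$ in \S\ref{moduli}; the tilt of a field and the definition of the ring $B$ of \cite{FF}; the semistable reduction theorem and the resulting structure theory of analytic curves \cite{BL,BPR,BGR}; and, for Thm.~\ref{tower} only, the description of CM points by their periods in \cite{GH}.

\section{The genus of the Lubin-Tate curve}\label{genus}

\subsection{Moduli of formal modules}\label{moduli}

We use the universal deformation $H_u$ over $A_0=\OO_{K_0}\ps{u}$ of \cite[\S\S5, 12, 13]{GH}. Its logarithm is $\sum_{i\geq0}b_iT^{q^i}$, where
\begin{equation}\label{recursion}
b_{-1}=0,\qquad b_0=1,\qquad \pi b_i=u^{q^{i-1}}b_{i-1}+b_{i-2}.
\end{equation}
Its reduction modulo $(\pi,u)$ is $G_0$, and $[\pi]_{G_0}(T)=T^{q^2}$. The ring $\OO_D=\End G_0$ is generated over $\OO_K$ by $\Pi\colon T\mapsto T^q$ and the maps $T\mapsto\zeta T$ with $\zeta\in\FF_{q^2}$. We write $d\mapsto\bar d$ for conjugation on $D$, and $v_D$ for the valuation with $v_D(\Pi)=1$. The action of $\Pi$ identifies the towers $\MM_m^{(j)}$ for different $j$.

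Put $\MM_m^{(0)}=\Spf A_m$. For $m\geq 1$ let $X_a\in A_m$, $a\in(\OO_K/\pi^m)^2$, be the universal level structure. Let $K_m/K_0$ be the Lubin-Tate extension of degree $(q-1)q^{m-1}$, with uniformizer $\pi_m$. We need two facts.
\begin{enumerate}
\item[(A)] (Drinfeld \cite[Prop.~4.3]{Dr}; see \cite[Thm.~2.2]{St}.) The ring $A_m$ is regular local, with parameters $X_1=X_{(1,0)}$ and $X_2=X_{(0,1)}$. It is finite flat over $A_0$, and after inverting $\pi$ it is \'etale and Galois with group $\GL_2(\OO_K/\pi^m)$.
\item[(B)] (Strauch \cite[Cor.~3.4, Prop.~4.2, Thm.~4.4]{St}.) We have $\OO_{K_m}\subset A_m$, and $\pi_m$ is a unit times $\prod X_a$, where $a$ runs over representatives of $\PP^1(\OO_K/\pi^m)$. The generic fiber is geometrically connected over $K_m$, and $\GL_2(\OO_K)$ acts on $K_m$ through the determinant.
\end{enumerate}

Let $\MM_m^{\an}$ be the Berkovich generic fiber of $\MM_m$ over $\C$. Let $Y_0=\MM_0^{(0),\an}$, the open unit disc, and choose a compatible system of connected components $Y_m\subset\MM_m^{\an}$ above it. Then $Y_m\to Y_0$ is Galois with group $\SL_2(\OO_K/\pi^m)$. The scalar $\pi\in\GL_2(K)$ shifts $j$ by 2, so $\MM_m^{\an}/\pi^{\Z}$ consists of $2(q-1)q^{m-1}$ copies of $Y_m$.

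A point $\xi$ of type 2 has a smooth projective \emph{residue curve} $C_\xi$, whose function field is the residue field of $\mathcal H(\xi)$. Let $g(\xi)$ be its genus, and put $g(\xi)=0$ at all other points.

\subsection{An upper bound}

Put
\[ h_m=(q+1)(q^{3m-2}-2q^{m-1})+2. \]

\begin{prop}\label{bound}
For $m\geq1$, $\MM_m$ has a semistable model over a finite extension of $K_0$, and
\[ 2b_1(Y_m)+\sum_{\xi\in Y_m}2g(\xi)\leq h_m, \]
where $b_1$ is the first Betti number of the underlying topological space.
\end{prop}

\begin{proof}
By (A) and (B), $\Spec A_m/\pi_m$ is a plane curve germ with $r=(q+1)q^{m-1}$ smooth branches $X_a=0$. We bound their intersection numbers. After a change of basis, two given branches have $a=(1,0)$ and $a'=(1,\pi^i)$ with $0\leq i<m$. Modulo $(X_a,X_{a'})=(X_1,[\pi^i]X_2)$ both parameters of $A_1$ vanish, so $\pi=u=0$ and $[\pi^i]X_2=X_2^{q^{2i}}$. The intersection number is therefore at most $q^{2i}$. For fixed $a$, there are $q^m$ branches $a'$ with $i=0$, and $(q-1)q^{m-i-1}$ for each $i\geq1$. The delta invariant $\Delta$ of the germ is the sum of the intersection numbers over unordered pairs, so
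\begin{equation}\label{deltainv}
2\Delta\leq r\Bigl(q^m+\sum_{i=1}^{m-1}(q-1)q^{m+i-1}\Bigr)=(q+1)q^{3m-2}.
\end{equation}

Next we place the germ on a projective curve. Write $A_m=\OO_{K_m}\ps{X_1,X_2}/(R)$. The generic fiber is smooth and the special fiber is reduced, so the ideal $J=(R,\partial_1R,\partial_2R)$ contains a power of the maximal ideal $\gm$. By Newton's method, changing $R$ by an element of $\gm J^2$ does not change the algebra $A_m$ up to isomorphism. By Bertini's theorem we may thus take $R$ to be a polynomial defining a projective plane curve $\mathcal X/\OO_{K_m}$ with smooth generic fiber and reduced special fiber. Such a curve stays normal under finite base change.

After a finite extension, the semistable reduction theorem gives a modification $\mathcal X'\to\mathcal X$ which is an isomorphism away from the origin, and is semistable along the fiber $E$ over the origin. The curve $E$ is connected by Zariski's main theorem. The completion of $\mathcal X'$ along $E$ is a semistable model of $Y_m$, and copies of it give a model of $\MM_m$.

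The strict transform $\mathcal X_s^{\natural}$ of the special fiber $\mathcal X_s$ is its normalization at the origin, and meets $E$ transversally in $r$ points. Since $\mathcal X_s$ and $\mathcal X_s'$ have the same arithmetic genus,
\[ p_a(\mathcal X_s^\natural)+\Delta=p_a(\mathcal X_s^\natural)+p_a(E)+r-1. \]
Finally $p_a(E)=b_1(Y_m)+\sum g(\xi)$, and \eqref{deltainv} gives $2p_a(E)\leq h_m$.
\end{proof}

\section{Points of the Lubin-Tate tower at infinite level}\label{infinite}

\subsection{Formal vector spaces and the determinant}

Let $\C'$ be a complete algebraically closed extension of $\C$. Let $F$ be its tilt, with valuation $v$, maximal ideal $\gm_F$, and multiplicative map $x\mapsto x^\sharp\in\C'$. The fields $F$ and $\C'$ have the same residue field, and $F=\C'$ in positive characteristic. All constructions below are functorial in $\C'$. We write $a\equiv b\pmod{s^+}$ if $v(a-b)>s$.

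Let $G_1$ be the formal $\OO_K$-module of height 1 with logarithm $\sum_{i\geq0} T^{q^i}/(-\pi)^i$. Put
\[ V=G_0(\gm_F),\qquad W=G_1(\gm_F). \]
As $F$ is perfect, $V$ is a vector space over $D$, and $W$ is one over $K$. Both have underlying set $\gm_F$, so we write their operations as $\oplus$, $\ominus$ and $d\cdot x$. If $v(x),v(y)\geq s>0$, then $x\oplus y\equiv x+y\pmod{s^+}$. If $v_D(d)=i$, then $d\cdot x$ has leading term $\zeta x^{q^i}$, where $\zeta\in\FF_{q^2}^\times$ depends only on $d$. In particular $v(d\cdot x)=q^iv(x)$.

For $x,y\in V$ define
\begin{equation}\label{delta}
\delta(x,y)=\bigoplus_{j\in\Z}(-1)^jx^{q^j}y^{q^{1-j}}\in W,
\end{equation}
a convergent sum for the group law of $W$. For $x\in V$ and $w\in W$ define
\[ \ell(x)=\sum_{i\in\Z}\frac{(x^{q^{2i}})^\sharp}{\pi^i},\qquad \per(x)=(\ell(x),\ell(x^q)),\qquad \ell_1(w)=\sum_{i\in\Z}\frac{(w^{q^i})^\sharp}{(-\pi)^i}. \]
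Let $D$ act on $\C'^2$ through the embedding $D\to M_2(K_0)$ given by $\zeta\mapsto\left(\begin{smallmatrix}[\zeta]&0\\0&[\zeta]^q\end{smallmatrix}\right)$ and $\Pi\mapsto\left(\begin{smallmatrix}0&1\\ \pi&0\end{smallmatrix}\right)$.

\begin{lemma}\label{bilinear}
The map $\per$ is $D$-linear. The map $\delta$ is $K$-bilinear and alternating, and
\[ \delta(d\cdot x,y)=\delta(x,\bar d\cdot y),\qquad \ell_1(\delta(x,y))=\det(\per x,\per y). \]
\end{lemma}

\begin{proof}
Let $\mathbf A$ be the ring of $\OO_K$-Witt vectors of $\OO_F$, which is $\OO_F\ps{\pi}$ in positive characteristic. For $0\neq\varpi\in\gm_F$, let $B$ be the completion of $\mathbf A[1/\pi[\varpi]]$ for the norms $|\sum[a_i]\pi^i|_r=\max|a_i|r^i$, $0<r<1$. There is a continuous $K$-algebra map $\theta\colon B\to\C'$ with $\theta([a])=a^\sharp$. The series $\ell,\ell_1$ are the images under $\theta$ of
\[ \LL(x)=\sum_{i\in\Z}\pi^{-i}[x^{q^{2i}}],\qquad \LL_1(w)=\sum_{i\in\Z}(-\pi)^{-i}[w^{q^i}]. \]
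We have $\LL(x)=\lim_n\pi^n\log_{H_0}[x^{q^{-2n}}]$. Teichm\"uller lifts respect the module operations modulo $\pi$, and $\log_{H_0}(\pi\mathbf A)\subset\pi\mathbf A$. Hence $\LL$ is $K$-linear. So is $\LL_1$, for the same reason. Moreover $\LL_1$ is injective, since for $w\neq0$ and suitable $r$ one term of the series dominates.

Multiplying out, and writing a pair of integers with odd sum as $(j+i,1-j+i)$, we find
\[ \LL(x)\LL(y^q)-\LL(x^q)\LL(y)=\sum_{i,j\in\Z}(-1)^j(-\pi)^{-i}\bigl[(x^{q^j}y^{q^{1-j}})^{q^i}\bigr]=\LL_1(\delta(x,y)). \]
So $\delta$ is bilinear and alternating. The algebra $D$ acts on $(\LL(x),\LL(x^q))$ by the matrices above, whose determinant is the reduced norm. Thus $\delta(d\cdot x,d\cdot y)=d\bar d\cdot\delta(x,y)$, which is equivalent to the first formula. Applying $\theta$ gives the rest.
\end{proof}

\subsection{Level structures and periods}\label{periods}

Let $u\in\gm_{\C'}$ and $I=(\pi,u)$. Multiplication by $\pi$ in $H_u$ improves congruences modulo $I^n$ to congruences modulo $I^{n+1}$. Therefore
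\[ \varprojlim_{\pi} H_u(\gm_{\C'})=\varprojlim_\pi G_0(\gm_{\C'}/I)=V, \]
and the sequence corresponding to $x\in V$ begins with $x^{(0)}=\lim_n[\pi^n]_{H_u}((x^{q^{-2n}})^\sharp)$. The rational Tate module $V_\pi H_u$ becomes the $K$-plane in $V$ on which $\log_{H_u}x^{(0)}=0$. In the same way $\ker\ell_1\subset W$ is the rational Tate module of $G_1$. It is a line $K\cdot t$, with $t\in\C^\flat$.

A point of $\MM_\infty(\C')=\varprojlim\MM_m(\C')$ is a deformation of $G_0$ up to isogeny together with a basis of its rational Tate module. Using the rigidification, we view this \emph{level structure} as a $K$-linear map $\phi\colon K^2\to V$. An element $g\in\GL_2(K)$ replaces $\phi$ with $\phi\circ g$, and $D^\times$ acts through $V$. For any linear $\phi\colon K^2\to V$ put $\delta(\phi)=\delta(\phi(1,0),\phi(0,1))$, so that $\delta(\phi\circ g)=\det g\cdot\delta(\phi)$.

\begin{prop}\label{points}
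Every $K$-linear map $\phi\colon K^2\to V$ with $\delta(\phi)\in K^\times\cdot t$ is the level structure of a point of $\MM_\infty(\C')$.
\end{prop}

\begin{proof}
Put $c_i=\pi^{\lceil i/2\rceil}b_i$. Then $c_0=1$, $c_1=u$, and \eqref{recursion} reads
\[ c_{2n}=c_{2n-2}+\pi^{-1}u^{q^{2n-1}}c_{2n-1},\qquad c_{2n+1}=c_{2n-1}+u^{q^{2n}}c_{2n}. \]
So $c_{2n}$ and $c_{2n+1}$ converge to analytic functions $\psi_0$ and $\psi_1$ on $Y_0$. As the $c_i(u)$ are bounded, we may pass to the limit termwise in
\[ \log_{H_u}x^{(0)}=\lim_n\sum_{j\geq-2n}\pi^{-\lceil j/2\rceil}c_{2n+j}(u)(x^{q^j})^\sharp=\psi_0(u)\ell(x)+\pi^{-1}\psi_1(u)\ell(x^q). \]
Since $V_\pi H_u\neq V$, the $\psi_i(u)$ are not both zero. Thus $V_\pi H_u=\per^{-1}(\Phi(u))$, where $\Phi(u)\subset\C'^2$ is the line $\{(a,b):\pi\psi_0(u)a+\psi_1(u)b=0\}$.

On the disc $|u|\leq|\pi|^{1/2}$, the recursion shows that $\psi_0=1$ and $\psi_1=u$ up to terms of smaller sup norm. So $\psi_1/\psi_0$ is an automorphism of that disc, and $\Phi$ attains every line with $|a/b|\leq|\pi|^{-1/2}$. Every other line is a translate of one of these by $\Pi$. Hence the preimage under $\per$ of any line is the rational Tate module of a deformation.

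Now $\phi$ is injective because $\delta(\phi)\neq0$. By Lemma~\ref{bilinear}, the image of $\per\circ\,\phi$ lies in a line. So $\phi$ is a basis of a rational Tate module.
\end{proof}

Note that $\per$ is injective, because its kernel is a $D$-subspace of the $K$-plane $V_\pi H_u$.

\subsection{Zeros of fractional power series}

\begin{lemma}\label{zero}
A series $f\in\OO_F\langle Z^{1/q^\infty}\rangle$ with nonconstant reduction has a zero in $\OO_F$.
\end{lemma}

\begin{proof}
Let $d\in\Z[1/q]$ be the degree of the reduction. Write $f=\lim f_i$, with $f_i\in\OO_F[Z^{1/q^\infty}]$ having the same reduction as $f$. If $f_{i+1}$ is a polynomial in $Z^{1/N}$, it has $dN$ zeros $z\in\OO_F$ counted with multiplicity, and $|f_{i+1}(a)|=\prod_z|a-z|^{1/N}$ for $a\in\OO_F$. Given a zero $z_i\in\OO_F$ of $f_i$, we can therefore choose a zero $z_{i+1}$ of $f_{i+1}$ with $|z_{i+1}-z_i|^d\leq\|f_{i+1}-f_i\|$. The $z_i$ converge to a zero of $f$.
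\end{proof}

\section{CM points and special points}\label{special}

\subsection{Coordinates at a CM point}\label{coords}

Let $L\subset D$ be a quadratic extension of $K$. Put
\[ (\varepsilon,e)=\begin{cases}(0,q+1),&L/K\text{ unramified},\\(1,2),&L/K\text{ ramified}.\end{cases} \]
As $q$ is odd, $\OO_L=\OO_K[\alpha]$ with $\bar\alpha=-\alpha$ and $v_D(\alpha)=\varepsilon$. Define a quadratic map
\[ Q\colon V\to W,\qquad Q(x)=\delta(x,\alpha\cdot x). \]
Let $\zeta x^{q^\varepsilon}$ be the leading term of $\alpha\cdot x$. If $\varepsilon=0$ then $\zeta^q=-\zeta$, and the terms $j=0,1$ dominate in \eqref{delta}. If $\varepsilon=1$ the term $j=1$ dominates. With $\kappa=-2\zeta$ or $\kappa=-\zeta$ respectively, we get
\begin{equation}\label{Q}
Q(x)=\kappa x^{eq^\varepsilon}+(\text{terms of higher valuation}).
\end{equation}
In particular $Q$ is surjective, over $\C^\flat$ as well as over $F$: given $w=\kappa c^{eq^\varepsilon}\neq0$, apply Lemma~\ref{zero} to $Q(cZ)/w-1$.

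\begin{defn}
A \emph{CM structure} is a map $P\colon K^2\to V$ with $\delta(P)\in K^\times\cdot t$ of the form $P(w)=\lambda(w)\cdot x_0$, where $\lambda\colon K^2\to L$ is a $K$-linear isomorphism onto a quadratic subfield of $D$, and $x_0\in\gm_{\C^\flat}$.
\end{defn}

The map $P$ determines $L$, and it determines $(\lambda,x_0)$ up to rescaling by $L^\times$. The lattices $\lambda^{-1}(\gp_L^i)$ define a vertex (if $\varepsilon=0$) or an edge (if $\varepsilon=1$) of the Bruhat-Tits tree of $\mathrm{PGL}_2(K)$. We call it the \emph{position} of $P$. Let $f=f(P)$ be its distance from the vertex $[\OO_K^2]$, measured to the nearer end in the case of an edge. Equivalently, $\lambda(\OO_K^2)$ is an $L^\times$-multiple of $\OO_K+\pi^f\OO_L$.

Identify $K^2$ with $L$ by $\lambda$. Any $K$-linear $\phi\colon L\to V$ can be written uniquely as
\begin{equation}\label{xy}
\phi(a)=a\cdot x\oplus\bar a\cdot y;
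\end{equation}
namely $2\cdot x=\phi(1)\oplus\alpha^{-1}\cdot\phi(\alpha)$ and $2\cdot y=\phi(1)\ominus\alpha^{-1}\cdot\phi(\alpha)$. By Lemma~\ref{bilinear} the form $\delta(x,\alpha\cdot y)$ is symmetric, so $\delta(\phi(1),\phi(\alpha))=Q(x)\ominus Q(y)$. The condition $\delta(\phi)=\delta(P)$ is therefore
\begin{equation}\label{hyperboloid}
Q(x)\ominus Q(y)=Q(x_0).
\end{equation}

\subsection{Special points and their equations}

For an integer $k\geq\varepsilon$ put
\[ n=2k-\varepsilon,\qquad \rho=q^{k-\varepsilon}(q+1)/e. \]
Then $q^{k-1}<\rho\leq q^k\leq q^n$, and $\rho\geq1$.

\begin{defn}
A linear map $\phi\colon K^2\to V$ is \emph{special of type $(P,k)$} if
\begin{enumerate}
\item $\delta(\phi)=\delta(P)$,
\item $v(x\ominus x_0)\geq q^nv(x_0)$ and $v(y)=\rho v(x_0)$,
\item the residue class of $y/c$ is transcendental over $\Fbar$, for $c\in\C^\flat$ with $v(c)=v(y)$.
\end{enumerate}
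A point of $\MM_\infty(\C')$ is special if its level structure is.
\end{defn}

These conditions are unaffected by rescaling $(\lambda,x_0)$ or enlarging $\C'$. They are preserved when an element of $\GL_2(K)\times D^\times$ is applied to both $\phi$ and $P$.

Let $C_{\varepsilon,k}$ be the smooth projective curve with affine equation
\begin{equation}\label{curves}
Z_1^{q+1}-Z_2^{q+1}=1\quad(k=0),\qquad\qquad Z_1^q-Z_1=Z_2^e\quad(k\geq1).
\end{equation}
Its genus is $(q-1)(e-1)/2$. Up to linear changes of variable, these are the curves (2), (3), (4) of Thm.~\ref{main}.

\begin{prop}\label{equation}
Special points of type $(P,k)$ exist. For each of them, the classes of $x$ modulo $(q^nv(x_0))^+$ and of $y$ modulo $(\rho v(x_0))^+$ determine a solution $(Z_1,Z_2)$ of \eqref{curves} in the residue field of $\C'$, functorially in $\C'$, with $Z_2\notin\Fbar$.
\end{prop}

\begin{proof}
Normalize $v(x_0)=1$. If $k=0$, let $Z_1,Z_2$ be the residue classes of $x/x_0$ and $y/x_0$. The equation follows from \eqref{Q} and \eqref{hyperboloid}.

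If $k\geq1$, put $z=x\ominus x_0$. Then \eqref{hyperboloid} becomes
\[ 2\cdot\delta(z,\alpha\cdot x_0)\oplus Q(z)=Q(y). \]
We read this modulo $s^+$, where $s=v(Q(y))=(q+1)q^k$. The term $Q(z)$ disappears, as $v(Q(z))\geq eq^{2k}>s$. Let $c_1=\pi^{k-\varepsilon}\alpha\cdot x_0$, which has valuation $q^n$, and write $z=c_1Z$ with $Z\in\OO_F$. The $j$th term of $\delta(z,\alpha\cdot x_0)$ is $Z^{q^j}$ times a constant in $\C^\flat$ of valuation $q^{n+j}+q^{\varepsilon+1-j}$. This valuation equals $s$ for $j=\varepsilon-k$ and $j=\varepsilon-k+1$, and is larger otherwise. The two constants of valuation $s$ are opposite modulo $s^+$, because at $Z=1$ we have $\delta(c_1,\alpha\cdot x_0)=0$. So for some $b\in\C^\flat$ of valuation $s$, the equation gives
\[ b\,(Z^q-Z)^{q^{\varepsilon-k}}\equiv\kappa y^{eq^\varepsilon}\pmod{s^+}. \]
Fix $c\in\C^\flat$ with $\kappa c^{eq^\varepsilon}=b$, and let $Z_1,Z_2$ be the residue classes of $Z$ and $(y/c)^{q^k}$. Then $Z_1^q-Z_1=Z_2^e$.

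For existence, take $\C'$ with residue field larger than $\Fbar$, and choose any $y$ as in the definition. Substitute $x=x_0Z$ if $k=0$, and $x=x_0\oplus c_1Z$ otherwise. Then $Q(x)\ominus Q(y)\ominus Q(x_0)$ is a series in $\OO_F\langle Z^{1/q^\infty}\rangle$. The calculation just made shows that it is a constant times a series with nonconstant reduction. It has a zero by Lemma~\ref{zero}, and Prop.~\ref{points} supplies the point.
\end{proof}

\begin{lemma}\label{orthogonal}
If $\phi$ is special, then $v(x)=v(x_0)$, and for all $d,d'\in D$ we have
\[ v(d\cdot x\oplus d'\cdot y)=\min\{v(d\cdot x),v(d'\cdot y)\}. \]
\end{lemma}

\begin{proof}
If $k\geq1$, then $x$ has the same leading term as $x_0\in\C^\flat$. A cancellation of leading terms would make the residue class of $y/c$ lie in $\Fbar$. If $k=0$, then $Z_1\neq0$ by \eqref{curves}. A cancellation would give $Z_1/Z_2\in\Fbar$, and then $Z_2\in\Fbar$ by \eqref{curves}.
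\end{proof}

\subsection{Descent to finite level}

Let $\Gamma(\pi^m)=1+\pi^mM_2(\OO_K)$ and $\Gamma^1(\pi^m)=\Gamma(\pi^m)\cap\SL_2(K)$.

\begin{prop}\label{descent}
Let $\phi$ be the level structure of a special point of type $(P,k)$, and suppose $k+f(P)<m$.
\begin{enumerate}
\item For $g\in\Gamma^1(\pi^m)$, the map $\phi\circ g$ is special of the same type, with the same $(Z_1,Z_2)$.
\item The image $\xi\in\MM_m^{\an}$ of the point is of type 2, and there is a nonconstant morphism $C_\xi\to C_{\varepsilon,k}$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale so that $\lambda(\OO_K^2)=\OO_K+\pi^f\OO_L$, and normalize $v(x_0)=1$. Then $(g-1)\OO_L\subset\pi^{m-f}\OO_L\subset\pi^{k+1}\OO_L$. Passing from $\phi$ to $\phi\circ g$ thus changes $\phi(1)$ and $\phi(\alpha)$ by elements of valuation at least $q^{2k+2}$. It changes $x$ and $y$ by elements of valuation at least $q^{2k+2-\varepsilon}>q^n\geq\rho$. This proves (1).

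The transition maps of the tower are finite, so for (2) we may take $\C'$ to be the completed algebraic closure of $\mathcal H(\xi)$. A continuous automorphism of $\C'/\mathcal H(\xi)$ carries $\phi$ to $\phi\circ g$ for some $g\in\Gamma(\pi^m)$. It fixes $\delta(\phi)\in\C^\flat$, so $\det g=1$, and by (1) it fixes $Z_1$ and $Z_2$. These automorphisms induce all automorphisms of the residue field extension. Hence $Z_1^{q^r}$ and $Z_2^{q^r}$ lie in the residue field of $\mathcal H(\xi)$ for some $r$. They still satisfy \eqref{curves}, and $Z_2^{q^r}\notin\Fbar$.
\end{proof}

\section{Semistable models for the tower of curves}\label{models}

\subsection{A list of types}

Let $t'\in K^\times\cdot t$. Let $\sigma$ be a vertex ($\varepsilon=0$) or an edge ($\varepsilon=1$) of the tree, and let $k\geq\varepsilon$. We list some types $(P,k)$ with $\delta(P)=t'$ and position $\sigma$.

For each $\sigma$ fix a basis $w_1,w_2$ of $K^2$ such that $\sigma$ is the vertex $[\OO_Kw_1+\OO_Kw_2]$, or the edge joining this vertex to $[\OO_K\pi w_1+\OO_Kw_2]$. Put
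\[ T_0=\OO_D\setminus(\OO_K+\Pi\OO_D),\qquad T_1=\Pi\OO_D^\times. \]
For $\tau\in T_\varepsilon$ we have $v_D(\tau-\bar\tau)=\varepsilon$. Let $L=K(\tau)$, $\lambda(w_1)=1$ and $\lambda(w_2)=\tau$. Since $Q$ is surjective, there is an $x_0$ for which $(\lambda,x_0)$ defines a CM structure with $\delta(P)=t'$. Its position is $\sigma$. The same is true of $(\lambda,a\cdot x_0)$ for every $a$ in the group $L^1$ of elements of norm 1.

If $k=0$, we list one such $P$. If $k\geq1$, we let $\tau$ run over representatives of $T_\varepsilon$ modulo $\Pi^{k+\varepsilon}\OO_D$. For each $\tau$ we fix $x_0$, and let $a$ run over representatives of $L^1$ modulo $L^1\cap(1+\Pi^n\OO_D)$. There are $(q^2-q)q^{2k-2}$ values of $\tau$ if $\varepsilon=0$, and $(q^2-1)q^{2k-2}$ if $\varepsilon=1$. There are $eq^{k-1}$ values of $a$. So for given $t'$ and $\sigma$ we obtain:
\begin{center}
\begin{tabular}{l|ll}
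 & number of listed types & $2g(C_{\varepsilon,k})$\\ \hline
$\varepsilon=0$, $k=0$ & $1$ & $q(q-1)$\\
$\varepsilon=0$, $k\geq1$ & $(q^2-1)q^{3k-2}$ & $q(q-1)$\\
$\varepsilon=1$, $k\geq1$ & $2(q^2-1)q^{3k-3}$ & $q-1$
\end{tabular}
\end{center}

\begin{lemma}\label{distinct}
No $\phi$ is special for two different entries of the list.
\end{lemma}

\begin{proof}
We recover the entry from $\phi$. First, $t'=\delta(\phi)$. By Lemma~\ref{orthogonal} we have $v(\phi(w))=q^{v_D(\lambda(w))}v(x_0)$ for all $w\in K^2$. This determines $\sigma$, and hence $\varepsilon$, $w_1$ and $w_2$. For $\tau'\in D$, the same lemma gives
\[ \frac{v(\phi(w_2)\ominus\tau'\cdot\phi(w_1))}{v(\phi(w_1))}=\min\bigl\{q^{v_D(\tau-\tau')},\ \rho q^{v_D(\bar\tau-\tau')}\bigr\}. \]
One of the two exponents is at most $v_D(\tau-\bar\tau)=\varepsilon$, so this ratio is at most $\rho q^\varepsilon$. Equality holds for $\tau'=\tau$. Since $\rho>q^{k-1}$, equality forces $v_D(\tau-\tau')\geq k+\varepsilon$. Thus $\phi$ determines $\rho$, hence $k$, and then the representative $\tau$. Now \eqref{xy} determines $x$, and the condition $v(x\ominus a\cdot x_0)\geq q^nv(x_0)$ determines the representative $a$.
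\end{proof}

\begin{lemma}\label{sum}
For fixed $t'$ and $m\geq1$, the sum of $2g(C_{\varepsilon,k})$ over the listed types with $k+f<m$ is $h_m$.
\end{lemma}

\begin{proof}
For $m=1$ the sum is $q(q-1)=h_1$. The tree has $(q+1)q^{f-1}$ vertices at distance $f\geq1$, and $(q+1)q^f$ edges at distance $f\geq0$. So for $m\geq1$ the types with $k+f=m$ contribute
\[ (q^2-1)q^m+(q^2-1)^2\sum_{k=1}^{m-1}q^{m+2k-2}+(q^2-1)(q-1)q^{3m-1} \]
from the vertices, and $2(q^2-1)^2\sum_{k=1}^mq^{m+2k-3}$ from the edges. The total is
\[ (q^2-1)(q^{3m}+q^{3m-1}+q^{3m-2}-2q^{m-1})=h_{m+1}-h_m.\qedhere \]
\end{proof}

\subsection{Proof of Thm.~\ref{main}}

\begin{Theorem}\label{structure}
Let $m\geq1$.
\begin{enumerate}
\item The space $Y_m$ is a tree, and $\sum_{\xi\in Y_m}2g(\xi)=h_m$.
\item If $\xi\in Y_m$ has positive genus, then it is the image of a special point, and $C_\xi$ is isomorphic to some $C_{\varepsilon,k}$.
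\item Such a $\xi$ has exactly one preimage $\xi'$ in $Y_{m+1}$, and $C_{\xi'}\to C_\xi$ is purely inseparable of degree $q^3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $t'$ run over representatives of $K^\times\cdot t$ modulo $\pi^{2\Z}(1+\pi^m\OO_K)$. There are $N=2(q-1)q^{m-1}$ of these. For each listed type with such a $t'$ and with $k+f<m$, choose a special point, and take its image in $\MM_m^{\an}/\pi^{\Z}$.

These images are distinct. Indeed, if two of them agree, then over a common extension field the level structures satisfy $\phi'=\phi\circ g$ with $g\in\pi^{\Z}\Gamma(\pi^m)$. Comparing $\delta(\phi)$ with $\delta(\phi')$ gives $\det g=1$, so $g\in\Gamma^1(\pi^m)$. The two entries coincide by Prop.~\ref{descent}(1) and Lemma~\ref{distinct}.

By Prop.~\ref{descent}(2) and Lemma~\ref{sum}, the images contribute at least $Nh_m$ to $\sum2g(\xi)$. But $\MM_m^{\an}/\pi^{\Z}$ consists of $N$ copies of $Y_m$, so by Prop.~\ref{bound} every inequality is an equality. This proves (1). It also shows that there are no other points of positive genus, and that $g(\xi)=g(C_{\varepsilon,k})$ for each image $\xi$. Finally it shows that
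\begin{equation}\label{unique}
\text{all special points of one of these types have the same image,}
\end{equation}
since a second image would be a further point of positive genus.

A nonconstant morphism between curves of the same genus $g\geq2$ is purely inseparable, by the Riemann-Hurwitz formula. In that case $C_\xi$ is a Frobenius twist of $C_{\varepsilon,k}$, which is defined over the prime field, so $C_\xi\cong C_{\varepsilon,k}$. Genus 1 occurs only for $q=3$ and the supersingular curve $y^3-y=x^2$. Then $C_\xi$ is supersingular too, and there is only one supersingular elliptic curve over $\overline{\FF}_3$. This proves (2).

For (3), enlarge the set of representatives $t'$ to one for level $m+1$. The preimages of $\xi$ in a given component of $\MM_{m+1}^{\an}$ form one orbit under $\Gamma^1(\pi^m)$. In the component containing the image of our special point, this orbit is a single point, by Prop.~\ref{descent}(1) and by \eqref{unique} at level $m+1$. The other components above $\xi$ are translates of this one under $\Gamma(\pi^m)$. So $\xi'$ is unique, $g(\xi')=g(\xi)$, and $[\mathcal H(\xi'):\mathcal H(\xi)]=q^3$. The field $\mathcal H(\xi)$ is stable \cite[\S5.3.2]{BGR} and has divisible value group, so $C_{\xi'}\to C_\xi$ has degree $q^3$. In genus at least 2 it is purely inseparable, as before. The same holds in genus 1, because a supersingular curve in characteristic 3 has no point of order 3.
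\end{proof}

Thm.~\ref{main} follows. The irreducible components of the model of Prop.~\ref{bound} are smooth, since by (1) the dual graph has no loops. Each is a residue curve $C_\xi$, so by (2) it is $\PP^1$ or one of the curves \eqref{curves}. \qed

\subsection{Accumulation at the CM points}

It remains to prove Thm.~\ref{tower}. Let $S\subset Y_0$ be the set of images of the points of positive genus of all the $Y_m$. By Prop.~\ref{descent} and Thm.~\ref{structure}, this is the set of points of $Y_0$ which lie under special points.

\begin{lemma}\label{accumulate}
The accumulation points of $S$ in $Y_0$ are exactly the CM points. The set $S$ is not relatively compact in $Y_0$.
\end{lemma}

\begin{proof}
The period map $\Phi\colon Y_0\to\PP^{1,\an}$ of \S\ref{periods} is analytic and nonconstant, so it is open with discrete fibers. For a level structure $\phi$, let $\Phi(\phi)\in\PP^{1,\an}$ be the point defined by the line containing the image of $\per\circ\,\phi$. This line determines $\phi$ up to $\GL_2(K)$.

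Let $\mathcal E\subset\PP^1(\C)$ be the set of eigenlines of elements of $D\setminus K$. An element of $D$ lifts to a quasi-endomorphism of $H_u$ exactly when it preserves $\Phi(u)$ \cite[\S23]{GH}, so the set of CM points is $\Phi^{-1}(\mathcal E)$. The preimage under $\per$ of an $L$-stable line has the form $L\cdot x_0$, and $Q(x_0)\neq0$ by \eqref{Q}. Hence $\mathcal E$ is the set of $\Phi(P)$ for CM structures $P$. By the Skolem-Noether theorem, it is a finite union of orbits of the compact group $D^\times/K^\times$.

Let $S_k$ be the set of $\Phi(\phi)$ with $\phi$ special of type $(P,k)$ for some $P$. Then $S=\Phi^{-1}(\bigcup_k S_k)$. Each $S_k$ is finite: using $\GL_2(K)$ we may assume $f(P)=0$, and then $\Phi(\phi)$ is the image of a point of positive genus of $\MM_{k+1}^{\an}/\pi^{\Z}$.

Fix $P$ and a nonzero $w\in K^2$. For $\phi$ of type $(P,k)$ we have $v(\phi(w)\ominus P(w))\geq\rho\,v(P(w))$. So as $k\to\infty$, $\per\phi(w)$ tends to $\per P(w)\neq0$, and the type 2 point $\Phi(\phi)$ tends to $\Phi(P)$, uniformly in $\phi$. Every neighborhood of $\mathcal E$ contains a $D^\times$-stable one, and $\mathcal E$ has finitely many orbits. Every neighborhood of $\mathcal E$ therefore contains $S_k$ for all large $k$. Thus $\mathcal E$ is the set of accumulation points of $\bigcup_k S_k$, and the first claim follows by pulling back along $\Phi$.

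The fiber of $\Phi$ through a CM point contains one point for each lattice in an $\SL_2(K)$-orbit. It is thus an infinite closed discrete subset of the closure of $S$, which proves the second claim.
\end{proof}

\subsection{Proof of Thm.~\ref{tower}}

We construct a set of vertices in $Y_0$ whose preimage works at every level. By Thm.~\ref{structure}, $Y_1$ has a single point of positive genus, since only $k=0$ occurs at level 1 and $h_1=q(q-1)$. Let $\xi_m\in Y_m$ be the unique point above it, and let $\xi_0\in S$ be its image. Let $\Sigma_m\subset Y_m$ be the union of the segments joining $\xi_m$ to the points above $S$. The group $\Gal(Y_m/Y_0)$ acts on the tree $Y_m$ with quotient $Y_0$, and it fixes $\xi_m$. So segments starting at $\xi_m$ map homeomorphically to segments starting at $\xi_0$, and $\Sigma_m$ is the full preimage of $\Sigma_0$.

Let $\mathcal V_0\subset\Sigma_0$ be the union of $S$ with the images of the branch points of all the $\Sigma_m$, $m\geq0$. It consists of points of type 2. We claim that it is locally finite in the complement $Y_0^{\nonCM}$ of the CM points.

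First fix $s\in S$, and choose $m_0$ such that the points of $Y_{m_0}$ above $s$ have positive genus. For $m\geq m_0$, Thm.~\ref{structure}(3) shows that $\Gal(Y_m/Y_{m_0})$ fixes every point above $s$. It also fixes $\xi_m$, so it fixes the preimage of $[\xi_0,s]$ pointwise. That preimage is therefore the same finite tree for all $m\geq m_0$.

Next, a point of $Y_0^{\nonCM}$ has a neighborhood $U\subset Y_0^{\nonCM}$ which is a closed disc minus finitely many open discs. By Lemma~\ref{accumulate}, $S\cap U$ is finite. For $s\notin U$, the set $[\xi_0,s]\cap U$ depends only on the component of $Y_0\setminus U$ containing $s$, and there are finitely many such components. So finitely many segments $[\xi_0,s]$ cover $\Sigma_0\cap U$. The preimage of their union is a finite tree which is independent of $m$ for large $m$. This proves the claim.

By Lemma~\ref{accumulate}, $\Sigma_0$ contains the half-open path from $\xi_0$ toward each CM point, and the one toward the boundary of the disc. Each of these paths has points of $\mathcal V_0$ arbitrarily far along it. Hence every component of $Y_0^{\nonCM}\setminus\mathcal V_0$ is an open disc or an open annulus, with boundary in $\mathcal V_0$.

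Let $\mathcal V_m\subset\Sigma_m$ be the preimage of $\mathcal V_0$, and let $U'$ be a component of $Y_m^{\nonCM}\setminus\mathcal V_m$. It is finite over one of these discs or annuli, it is a tree, and it has no point of positive genus. So it is a wide open curve of genus 0, that is, $\PP^1$ minus one closed disc for each end. Its ends are the branches which enter it from points of $\mathcal V_m$. Now $Y_m$ is a tree, $\Sigma_m$ is connected, and $\mathcal V_m$ contains the endpoints and branch points of $\Sigma_m$. So either $U'$ misses $\Sigma_m$ and has one end, or it meets $\Sigma_m$ in an open interval and has two. Thus $U'$ is an open disc or an open annulus.

Take the semistable formal model of $Y_0^{\nonCM}$ with vertex set $\mathcal V_0$ (apply \cite[\S4]{BPR} to an exhaustion by affinoids and glue). Transport it by $\Pi$ to the other components of $\MM_0^{\an}$. Let $\hat\MM_m^{\nonCM}$ be its normalization in the non-CM locus of $\MM_m^{\an}$. The transition maps are finite, by the finiteness theorem for power-bounded functions over an algebraically closed field \cite[\S6.4.1]{BGR}. The formal fibers at closed points are translates of the discs and annuli $U'$, so these models are semistable \cite[Props.~2.2, 2.3]{BL}. Their irreducible components are translates of the $C_\xi$ with $\xi\in\mathcal V_m$.

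If a component $C_m$ has positive genus, then by Thm.~\ref{structure} it is one of the curves \eqref{curves}, and every later map $C_{m'+1}\to C_{m'}$ is purely inseparable of degree $q^3$. The inverse limit is therefore the perfection of $C_m$. \qed

\end{document}
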